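\documentclass[onecolumn,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[square,sort&compress,authoryear]{natbib}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Bl}{\mathfrak B}
\newcommand{\Um}{U_{\max}}
\newcommand{\Let}{\coloneqq}
\newcommand{\transp}{^{\mathsf T}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\olg}{\boldsymbol\eta}
\newcommand{\clg}{\boldsymbol\Theta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
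\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Exact conditions for stochastic receding horizon control]{Exact conditions for stable stochastic receding horizon control with output feedback and bounded inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear discrete-time systems with additive noise, noisy measurements and a hard bound on the input. For every stabilizable and detectable system of spectral radius at most one, every positive input bound and every choice of horizons, we construct a receding horizon controller whose on-line problem is an always feasible convex quadratic program. Jordan blocks of any size are allowed on the unit circle, and the distribution of the measurement noise is arbitrary. For each $r\ge1$, the $r$-th moment of the state is bounded if the process noise satisfies an explicit moment condition determined by the Jordan structure. If the condition fails, no causal bounded input keeps this moment bounded, even with perfect state information. The controller also attains the optimal order of the moments as the input bound tends to zero and, for Gaussian noise, the optimal tail exponent.
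\end{abstract}

\maketitle

\section{Introduction}

A bounded actuator cannot cancel an unbounded disturbance, but it may still keep the moments of the state bounded. \citet{HCCRL10} achieved this by receding horizon control with output feedback. Their main theorem gives convexity, feasibility and mean-square boundedness under four restrictions: the matrix $A$ is Lyapunov stable, the input bound $\Um$ exceeds a threshold that depends on the noise, the control horizon is at least a reachability index, and all noises are Gaussian. The second restriction was removed by \citet{MCQ17}. The first excludes a plant as simple as the double integrator.

In this article we remove all four. There are three obstacles. First, if $A$ has a nontrivial Jordan block on the unit circle, the free motion can increase any norm of the state by an unbounded amount in one step, so norms no longer have negative drift. Second, different Jordan blocks tolerate different noise tails and must be analyzed separately, although they may share one actuator. Third, an observer spreads each large noise sample over all coordinates of its estimate, so the estimate may have far fewer moments than the state.

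Our contributions are as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Tractability.} We add at most one linear inequality on the inputs for each Jordan block on the unit circle. The resulting problem is a feasible convex quadratic program for all $\Um>0$ and all horizons $N\ge N_c\ge1$.
\item \emph{Stability.} We determine exactly when the $r$-th moment of the state can be kept bounded, and our controller keeps it bounded in all these cases. Besides an $r$-th moment of the process noise, the condition is that the noise entering the $j$-th coordinate of a Jordan chain of length $d$ on the unit circle has a finite moment of order $(rd+1)/j$.
\item \emph{Optimal orders.} Let $D$ be the length of the longest such chain. As $\Um\to0$, the best long-run $r$-th moment is of order $\Um^{-r(2D-1)}$, provided the noise excites the head of a longest chain. For Gaussian noise the best tail of $\norm{x_t}$ is of the form $\exp(-cs^{1/D})$. Our controller attains both orders.
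\end{enumerate}

\subsection*{Related Works}
Without noise, a stabilizable system can be globally stabilized by bounded feedback exactly when its spectral radius $\rho(A)$ is at most one \citep{YSS97}. For noise with bounded fourth moment, Lyapunov stable $A$ and perfect state information, \citet{RCMHL10} proved mean-square boundedness for large $\Um$. They conjectured that bounded variance and any $\Um>0$ suffice, with a stationary feedback. \citet{CRHL12} allowed any $\Um>0$ for Lyapunov stable $A$, and showed that $\rho(A)>1$ is an obstruction when the noise is unbounded. The result closest to ours is that of \citet{MCQ17}: an output feedback receding horizon scheme for any $\Um>0$, with Gaussian noise, Lyapunov stable $A$, and control horizon at least the reachability index. They describe the Lyapunov stable plants as the largest class known to be stabilizable in this sense.

Bounded variance under static state feedback, for Gaussian noise and $\rho(A)\le1$, was announced earlier by \citet{SWS04} and \citet{SSW07}, and that statement should be credited to them. \citet{RCMHL10} did not regard the available proofs as conclusive, and we do not rely on them. We know of no earlier necessary and sufficient moment condition for this problem, and of no receding horizon scheme with such a guarantee beyond Lyapunov stable plants.

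Two of our tools are classical. The Lyapunov function is the controllability function of \citet{Kor79}; see \citet{CHL15} for related homogeneous designs with deterministic disturbances. The loss of exactly one moment under a constant negative drift goes back to the theorem of \citet{KW56} on queues. A version of it replaces the criterion of \citet{PR99} used by \citet{HCCRL10}. The policy class, and the idea of enforcing stability through an additional constraint, are taken from the latter paper.

\subsection*{Organization}
Section \ref{sec:problem} describes the system, the estimator and the policies. The results are stated in Section \ref{sec:main}, discussed in Section \ref{sec:discussion} and proved in Section \ref{sec:proofs}. Examples and conclusions follow in Sections \ref{sec:examples} and \ref{sec:conclusions}. Three auxiliary propositions are proved in the appendices.

\subsection*{Notation}
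We write $\norm\cdot$ for the Euclidean norm, $z^*$ for the conjugate transpose, $e_j$ for the standard basis vectors, and $s_+\Let\max\{s,0\}$. The field $\K$ is $\R$ or $\mathbb C$. On $\K^d$, $S$ is the shift $Sz=(0,z_1,\dots,z_{d-1})\transp$, and
\[
H\Let\diag(1,\dots,d),\qquad \Delta_\theta\Let\diag(\theta,\theta^2,\dots,\theta^d),\qquad \tau(z)\Let\max_{1\le j\le d}\abs{z_j}^{1/j}.
\]
The dimension $d$ is that of the argument. The letters $c,c'$ denote positive constants that may change between occurrences.

\section{Problem Setup}\label{sec:problem}

\subsection{Dynamics and Estimator}
The plant is
\begin{equation}\label{eq:system}
x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+v_t,\qquad t=0,1,\dots,
\end{equation}
with $x_t\in\R^n$, $u_t\in\R^m$ and $y_t\in\R^p$. For a given $\Um>0$ the input must satisfy
\begin{equation}\label{eq:C1}\tag{C1}
\norm{u_t}_\infty\le\Um\qquad\text{for all }t.
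\end{equation}
Let $\Y_t\Let\sigma(y_0,\dots,y_t)$. An \emph{output feedback} is an input adapted to $(\Y_t)$. Our lower bounds apply to a larger class: an input is \emph{admissible} if it satisfies \eqref{eq:C1} and $x_t$ is independent of $(w_s)_{s\ge t}$ for each $t$. Under the next assumption this includes all causal bounded controllers, even randomized ones with access to the state.

\begin{assumption}\label{ass:system}\mbox{}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $(A,B)$ is stabilizable, $(A,C)$ is detectable, and $\rho(A)\le1$.
\item $x_0$, $(w_t)$ and $(v_t)$ are mutually independent, and each of the two sequences is i.i.d. The vector $w_0$ is integrable with mean zero, and $x_0$ has finite moments of all orders.
\end{enumerate}
\end{assumption}

Nothing is assumed about the law of $v_0$. By \emph{the Gaussian case} we mean that (ii) holds with $x_0$ Gaussian, $w_0\sim\mathcal N(0,\Sigma_w)$, $v_0\sim\mathcal N(0,\Sigma_v)$ and $\Sigma_w,\Sigma_v>0$.

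A Jordan block with eigenvalue $\lambda\ne0$ is similar to $\lambda e^S$. We can therefore fix a real-linear change of coordinates $x\mapsto\bigl(x^\circ,(x^b)_{b\in\Bl}\bigr)$ such that
\begin{equation}\label{eq:Jordan}
x^\circ_{t+1}=A_\circ x^\circ_t+B_\circ u_t+w^\circ_t,\qquad
x^b_{t+1}=\lambda_be^Sx^b_t+B_bu_t+w^b_t .
\end{equation}
Here $A_\circ$ is Schur stable, and $\Bl$ indexes the Jordan blocks with $\abs{\lambda_b}=1$ and $\im\lambda_b\ge0$. The vector $x^b$ lies in $\K_b^{d_b}$, where $\K_b=\R$ if $\lambda_b=\pm1$ and $\K_b=\mathbb C$ otherwise. Put $\Pi x\Let(x^b)_{b\in\Bl}$ and $D\Let\max_bd_b$. We take $\Bl$ to be nonempty. (Otherwise any bounded input gives a bounded $r$-th moment, $r\ge1$, exactly when $\EE\norm{w_0}^r<\infty$.)

Let $\beta_b$ be the first row of $B_b$. The functionals $x\mapsto x^b_1$ with $\lambda_b=\lambda$ are linearly independent left eigenvectors of $A$. By stabilizability and the Hautus test, the corresponding rows $\beta_b$ are linearly independent. We may thus fix $h_b\in\K_b^m$ such that, whenever $\lambda_{b'}=\lambda_b$,
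\begin{equation}\label{eq:dual}
\beta_bh_{b'}=\begin{cases}0&\text{if }b'\ne b,\\ 1&\text{if }b'=b\text{ and }\K_b=\R,\\ 2&\text{if }b'=b\text{ and }\K_b=\mathbb C.\end{cases}
\end{equation}

Set $\nu_0\Let1+\norm{x_0}+\norm{v_0}$ and $\nu_s\Let\norm{w_{s-1}}+\norm{v_s}$ for $s\ge1$.

\begin{assumption}\label{ass:estimator}
The estimate $\hat x_t$ is $\Y_t$-measurable, its error does not depend on the inputs, and
\begin{equation}\label{eq:error}
\norm{\Pi(x_t-\hat x_t)}\le\sum_{s=0}^t\gamma_{t-s}\nu_s
\end{equation}
for constants $\gamma_k\ge0$ with $\gamma_0\ge1$. Moreover, either
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item only finitely many $\gamma_k$ are nonzero, or
\item $\gamma_k$ decays geometrically and $\EE\norm{v_0}^\eps<\infty$ for some $\eps>0$.
\end{enumerate}
\end{assumption}

This is a design choice and places no restriction on the plant, as we show in Appendix \ref{app:estimator}.

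\begin{proposition}\label{prop:estimator}
Under Assumption \ref{ass:system} there is a linear observer that satisfies Assumption \ref{ass:estimator} with {\rm(a)}. In the Gaussian case the Kalman filter satisfies it with {\rm(b)}.
\end{proposition}

\subsection{Performance Index and Control Policies}
Fix horizons $N\ge N_c\ge1$. At $t=0,N_c,2N_c,\dots$ we choose a policy for the stacked input $U_t=(u_t,\dots,u_{t+N-1})$ and apply its first $N_c$ steps. As in \citet{HCCRL10}, the policy is
\begin{equation}\label{eq:POL}\tag{POL}
U_t=\olg_t+\clg_t\varphi\bigl(y_t-C\hat x_t,\dots,y_{t+N-1}-C\hat x_{t+N-1}\bigr),
\end{equation}
where $\clg_t$ is block lower triangular, and $\varphi$ is measurable, acts componentwise and has components bounded by $\varphi_{\max}>0$. The cost is
\[
V_t=\EE\Bigl[\sum_{k=0}^{N}x_{t+k}\transp Q_kx_{t+k}+\sum_{k=0}^{N-1}u_{t+k}\transp R_ku_{t+k}\Bigm|\Y_t\Bigr],\qquad Q_k,R_k\ge0.
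\]
The argument of $\varphi$ does not depend on the inputs, so the states and inputs are affine in $(\olg_t,\clg_t)$. Hence $V_t$ is a convex quadratic function of these variables if $w_0$ has finite variance. Its coefficients in the Gaussian case are computed by \citet{HCCRL10}. If $V_t$ is infinite or hard to evaluate, we replace it by any convex quadratic function with $\Y_t$-measurable coefficients. The choice does not affect our results.

\section{Main Results}\label{sec:main}

We measure a block of the state by the time needed to steer it to the origin. In dimension $d$ let
\[
W\Let\int_0^1(1-s)\,e^{-sS}e_1e_1\transp e^{-sS\transp}\,ds,\qquad P\Let W^{-1},\qquad M\Let HP+PH .
\]
For $z\in\K^d\setminus\{0\}$ define $\Psi(z)>0$ and $\zeta=\zeta(z)$ by
\begin{equation}\label{eq:Psi}
\zeta=\Delta_{\Psi(z)}^{-1}z,\qquad \zeta^*P\zeta=1,
\end{equation}
and set
\begin{equation}\label{eq:af}
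a(z)\Let\frac{2e_1\transp P\zeta}{\zeta^*M\zeta},\qquad f(z)\Let-\tfrac12e_1\transp P\zeta,\qquad \omega(z)\Let-1-\re\bigl(\overline{a(z)}f(z)\bigr).
\end{equation}
At $z=0$ we put $\Psi=a=f=\omega=0$. This is Korobov's construction. The following properties are verified in Appendix \ref{app:Psi}.

\begin{proposition}\label{prop:Psi}
The matrices $W$ and $M$ are positive definite, and \eqref{eq:Psi} has a unique solution. The functions $\Psi,a,f,\omega$ are smooth away from $0$, the last three are bounded, and $c\tau\le\Psi\le c'\tau$. For $\theta>0$ and $\lambda\in\K$ with $\abs\lambda=1$,
\[
\Psi(\lambda\Delta_\theta z)=\theta\Psi(z),\qquad a(\lambda\Delta_\theta z)=\lambda a(z),\qquad f(\lambda\Delta_\theta z)=\lambda f(z).
\]
At $z\ne0$ the real differential of $\Psi$ satisfies $d\Psi_z(Sz)=\omega(z)$ and $d\Psi_z(\delta e_1)=\re\bigl(\overline{a(z)}\delta\bigr)$ for $\delta\in\K$.
\end{proposition}

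Thus $\Psi$ decreases at unit rate along $\dot z=Sz+e_1f(z)$. Given a threshold $J>0$, let
\[
f_J(z)\Let\min\{1,\Psi(z)/J\}\,f(z),\qquad
\mu\Let\Um\Big/\sum_{b\in\Bl}\norm{h_b}_\infty\sup_{\K_b^{d_b}}\abs f ,
\]
and write $z^b_t\Let x^b_t/\mu$ and $\hat z^b_t\Let\hat x^b_t/\mu$. For $t$ a multiple of $N_c$ and $0\le i<N_c$, define a reference input and real row vectors by
\begin{equation}\label{eq:reference}
\tilde u_{t+i}\Let\mu\sum_{b\in\Bl}\re\bigl(\lambda_b^{i+1}h_bf_J(\hat z^b_t)\bigr),\qquad
g^b_{t+i}\Let\re\Bigl(\overline{\lambda_b^{i+1}a(\hat z^b_t)}\,\beta_b\Bigr).
\end{equation}
Our \emph{stability constraint} is
\begin{equation}\label{eq:C2}\tag{C2}
\sum_{i=0}^{N_c-1}g^b_{t+i}(u_{t+i}-\tilde u_{t+i})\le\frac{\mu N_c}4\qquad\text{for every }b\text{ with }\Psi(\hat z^b_t)>J .
\end{equation}
It asks that each large block be pushed, to first order, almost as well as by the reference input. Let $\tilde U_t$ and $\mathbf g^b_t$ be the column and the row obtained by stacking the vectors in \eqref{eq:reference} and padding with zeros to length $Nm$. The on-line problem is
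\begin{equation}\label{eq:OP}\tag{OP}
\begin{aligned}
\underset{\olg_t,\clg_t}{\text{minimize}}\quad&V_t\\
\text{subject to}\quad&\clg_t\text{ block lower triangular},\\
&\abs{(\olg_t)_i}+\varphi_{\max}\norm{(\clg_t)_i}_1\le\Um,\qquad i=1,\dots,Nm,\\
&\mathbf g^b_t(\olg_t-\tilde U_t)+\varphi_{\max}\norm{\mathbf g^b_t\clg_t}_1\le\mu N_c/4\quad\text{if }\Psi(\hat z^b_t)>J,
\end{aligned}
\end{equation}
where $(\cdot)_i$ is the $i$-th row. We use the minimizer of least norm.

For $r\ge1$, the relevant condition on the process noise is
\begin{equation}\label{eq:M}\tag{$\mathrm M_r$}
\EE\norm{w_0}^r<\infty\quad\text{and}\quad\EE\abs{w^b_{0,j}}^{(rd_b+1)/j}<\infty\quad\text{for all }b\in\Bl,\ 1\le j\le d_b .
\end{equation}
Its second part says that $\EE\,\tau(w_0^b)^{rd_b+1}<\infty$. Finally, let $\sigma\Let\max\{1,1/\Um\}$.

\begin{theorem}[Main Result]\label{thm:main}
Let Assumptions \ref{ass:system} and \ref{ass:estimator} hold, and let $\Um>0$ and $N\ge N_c\ge1$ be arbitrary.
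\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For every $J>0$ and every value of $\hat x_t$, problem \eqref{eq:OP} is a feasible convex quadratic program and has a minimizer. Each feasible policy satisfies \eqref{eq:C1} and \eqref{eq:C2}.
\item Suppose that \eqref{eq:M} holds for some $r\ge1$. There is a constant $J_*$, independent of $r$, $\Um$, $N$ and $x_0$, such that for every $J\ge J_*\sigma^2$ the receding horizon controller achieves
\[
\sup_{t\ge0}\EE\norm{x_t}^r<\infty .
\]
So does every output feedback that satisfies \eqref{eq:C1} and \eqref{eq:C2}.
\item If $r\ge1$ and \eqref{eq:M} fails, then every admissible input gives
\[
\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\EE\norm{x_t}^r=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal Orders]\label{thm:orders}
Let Assumptions \ref{ass:system} and \ref{ass:estimator} and \eqref{eq:M} hold, with $r\ge1$, and take $J=J_*\sigma^2$.
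\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For $0<\Um\le1$ the receding horizon controller achieves
\[
\limsup_{t\to\infty}\EE\norm{x_t}^r\le c\,\Um^{-r(2D-1)} .
\]
If $\PP(w^b_{0,1}\ne0)>0$ for some $b$ with $d_b=D$, then for all sufficiently small $\Um$ every admissible input gives
\[
\liminf_{t\to\infty}\EE\norm{x_t}^r\ge c'\,\Um^{-r(2D-1)} .
\]
The constants do not depend on $\Um$ or on the input.
\item In the Gaussian case, for each $\Um>0$ there is $c\ge1$ such that, for all $s\ge1$, the receding horizon controller achieves
\[
\sup_{t\ge0}\PP(\norm{x_t}>s)\le c\exp(-s^{1/D}/c),
\]
while every admissible input gives $\liminf_{t\to\infty}\PP(\norm{x_t}>s)\ge c^{-1}\exp(-cs^{1/D})$.
\end{enumerate}
\end{theorem}

For the noise model of \citet{HCCRL10}, the conditions on the matrices are also necessary.

\begin{corollary}\label{cor:Gaussian}
Consider \eqref{eq:system} in the Gaussian case, with arbitrary $A,B,C$ and $\Um>0$. An output feedback satisfying \eqref{eq:C1} and $\sup_t\EE\norm{x_t}^2<\infty$ exists if and only if Assumption \ref{ass:system}{\rm(i)} holds. In that case, for any $N\ge N_c\ge1$ and $J\ge J_*\sigma^2$, the controller \eqref{eq:OP} with the Kalman filter keeps every moment of the state bounded.
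\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Stationary Feedback}
If the state is measured exactly, take $\hat x_t=x_t$, $N_c=1$ and $u_t=\tilde u_t$. This is the continuous stationary feedback
\[
u=\mu\sum_{b\in\Bl}\re\bigl(\lambda_bh_bf_J(x^b/\mu)\bigr),
\]
and Theorem \ref{thm:main}(ii) applies to it. For Lyapunov stable $A$, condition $(\mathrm M_2)$ asks for finite variance and a finite \emph{third} moment of $\Pi w_0$. Hence the conjecture of \citet{RCMHL10} is false as stated. For i.i.d.\ noise its conclusion holds exactly when this third moment is finite.

\subsection{Other Constraints and Noise Models}
Stability depends only on \eqref{eq:C1} and \eqref{eq:C2}. Other policy classes and further constraints, such as the soft constraints of \citet{HCCRL10}, can be used as long as the problem stays feasible. The proof of Theorem \ref{thm:main}(ii) also applies conditionally on $\Y_0$, which gives the conditional form of mean-square boundedness used there.

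Identical distribution enters that proof only through uniform tail bounds. With an estimator of type (a), its conclusion therefore holds for independent noises if the $w_t$ are centered, $\sup_t\EE\norm{w_t}^q<\infty$ for some $q>rD+1$, and the laws of the $v_t$ are tight. One replaces the expectations in \eqref{eq:constants} by their suprema over time, and takes $\PP(Z>s)=\min\{1,cs^{-q}\}$ in Proposition \ref{prop:drift}. For $D=1$ and $r=2$ this covers the usual fourth moment hypothesis.

\subsection{Computation}
The quantities $P$, $M$, $h_b$ and $\mu$ are computed off-line. On-line, \eqref{eq:Psi} is one monotone scalar equation per block. The constant $J_*$ is specified in \eqref{eq:constants}; we have not tried to make it small.

\section{Proofs}\label{sec:proofs}

We first state a drift criterion and expand $\Psi$ over a fixed number of steps (Lemma \ref{lem:expansion}). We then record the times at which the estimate may be poor by means of a queue. Lemma \ref{lem:window} shows that the blocks decouple on a long window in which the queue is empty. Lemma \ref{lem:drift} combines $\Psi$, evaluated at the \emph{true} state, with the queue length to obtain a process with negative drift. The theorems and the corollary are proved last.

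The following criterion is proved in Appendix \ref{app:drift}.

\begin{proposition}\label{prop:drift}
Let $(\xi_k)$ be nonnegative and adapted to $(\G_k)$. Let $\sigma\ge1$, $J'\ge0$, and let $Z\ge0$ be integrable. Suppose that for all $k$ and all $s\ge0$
\begin{gather*}
\PP\bigl(\abs{\xi_{k+1}-\xi_k}>\sigma s\bigm|\G_k\bigr)\le\PP(Z>s),\\
\EE[\xi_{k+1}-\xi_k\mid\G_k]\le-1\quad\text{on }\{\xi_k>J'\}.
\end{gather*}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $q\ge1$, $\EE Z^{q+1}<\infty$ and $\EE\xi_0^q<\infty$, then $\sup_k\EE\xi_k^q<\infty$ and $\limsup_k\EE\xi_k^q\le c(J'+\sigma^2)^q$, where $c$ depends only on $q$ and the law of $Z$.
\item If $Z$ and $\xi_0$ each have a finite exponential moment, then $\sup_k\EE e^{\eps\xi_k}<\infty$ for some $\eps>0$.
\end{enumerate}
\end{proposition}

Below, $L$ is a positive integer. The constant $c_L$ and the constant in $O_L(\cdot)$ depend only on $L$ and on the data in \eqref{eq:Jordan}--\eqref{eq:dual}, including the change of coordinates. We shall use the elementary bounds
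\begin{equation}\label{eq:tau}
\begin{gathered}
\tau(z+z')\le\tau(z)+\tau(z'),\qquad\tau(sz)\le\max\{1,\abs s\}\,\tau(z),\\
\tau(z)\le\max\{1,\norm z\},\qquad\tau(e^{iS}z)\le c_L(1+\tau(z))\quad(0\le i\le L).
\end{gathered}
\end{equation}
The last one holds because $e^{iS}$ is lower triangular. Here and throughout, $i$ is an integer index.

\begin{lemma}\label{lem:expansion}
Let $z,\delta\in\K_b^{d_b}$ and $0\le i\le L$. Put $z'=e^{iS}z+\delta$ and $\kappa=1+\tau(\delta)$. Then
\begin{align}
\abs{\Psi(z')-\Psi(z)}&\le c_L\kappa,\label{eq:exp1}\\
\Psi(z)\,\bigl|\Psi(z')-\Psi(z)-i\,\omega(z)-\re\bigl(\overline{a(z)}\delta_1\bigr)\bigr|&\le c_L\kappa^2,\label{eq:exp2}\\
\Psi(z)\bigl(\abs{a(z')-a(z)}+\abs{f(z')-f(z)}\bigr)&\le c_L\kappa,\label{eq:exp3}\\
\abs{f_J(z')-f_J(z)}&\le c_L\kappa/J.\label{eq:exp4}
\end{align}
\end{lemma}

\begin{proof}
Put $\theta=\Psi(z)$, and let $\eps_0\in(0,1)$ be a small constant depending on $L$ and $d_b$. If $\theta\le\kappa/\eps_0$, then $\Psi(z')\le c_L\kappa$ by \eqref{eq:tau}. Since $\abs{\delta_1}\le\kappa$ and $a,f,\omega$ are bounded, \eqref{eq:exp1}--\eqref{eq:exp3} follow.

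Otherwise let $\eps\Let\kappa/\theta<\eps_0$. Then $1/\theta\le\eps$ and $\abs{\delta_j}/\theta^j\le\eps^j$. From $\Delta_\theta^{-1}S\Delta_\theta=S/\theta$ we get, with $\zeta=\zeta(z)$,
\[
\zeta'\Let\Delta_\theta^{-1}z'=e^{iS/\theta}\zeta+\Delta_\theta^{-1}\delta=\zeta+\theta^{-1}(iS\zeta+\delta_1e_1)+O_L(\eps^2).
\]
In particular $\zeta'-\zeta=O_L(\eps)$. For small $\eps_0$ the segment $[\zeta,\zeta']$ lies in a fixed compact set that avoids $0$. Taylor's formula and Proposition \ref{prop:Psi} give
\[
\Psi(z')=\theta\Psi(\zeta')=\theta+i\,\omega(z)+\re\bigl(\overline{a(z)}\delta_1\bigr)+O_L(\theta\eps^2).
\]
They also give $a(z')-a(z)=a(\zeta')-a(\zeta)=O_L(\eps)$, and likewise for $f$. This proves \eqref{eq:exp1}--\eqref{eq:exp3}. Finally, \eqref{eq:exp4} follows from
\[
J\abs{f_J(z')-f_J(z)}\le\abs{\Psi(z')-\Psi(z)}\sup\abs f+\Psi(z)\abs{f(z')-f(z)}.\qedhere
\]
\end{proof}

Consider now any output feedback satisfying \eqref{eq:C1} and \eqref{eq:C2}. Let $\F_t$ be generated by $x_0$, $w_0,\dots,w_{t-1}$ and $v_0,\dots,v_t$. For a level $R\ge1$ to be chosen, let $\ell_s$ be the least integer $\ell\ge0$ such that
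\[
(k+1)(k+2)\gamma_k\nu_s\le R\qquad\text{for all }k\ge\ell .
\]
This measures how long the $s$-th noise sample can spoil the estimate. For $s\ge1$ the $\ell_s$ are identically distributed, $\F_s$-measurable and independent of $\F_{s-1}$. Uniformly in $R\ge1$, we have $\ell_s\le c$ in case (a) of Assumption \ref{ass:estimator}, and $\ell_s\le c(1+\log(1+\nu_s))$ in case (b). In both cases $\ell_0$ and $\ell_1$ have a finite exponential moment. Since $\ell_1=0$ when $R\ge c\nu_1$, dominated convergence gives
\begin{equation}\label{eq:ell}
\EE\ell_1\to0\qquad\text{as }R\to\infty .
\end{equation}
Define the queue
\[
G_0\Let\ell_0,\qquad G_{t+1}\Let(G_t-1)_++\ell_{t+1}.
\]
Then $G_t\ge\ell_s-(t-s)$ for $s\le t$. So $G_t=0$ forces $t-s\ge\ell_s$ for all $s\le t$. Using \eqref{eq:error}, $\gamma_0\ge1$ and $\sum_{k\ge0}\frac1{(k+1)(k+2)}=1$, we conclude that
\begin{equation}\label{eq:empty}
G_t=0\quad\Longrightarrow\quad\norm{\Pi(x_t-\hat x_t)}\le R\ \text{ and }\ \nu_t\le R .
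\end{equation}

From now on $L$ is a multiple of $N_c$, and windows start at multiples $t$ of $L$. For $0\le i\le L$, \eqref{eq:Jordan} gives
\begin{equation}\label{eq:lifted}
\lambda_b^{-i}z^b_{t+i}=e^{iS}z^b_t+\delta^b_{t,i},\qquad
\delta^b_{t,i}\Let\frac1\mu\sum_{k=0}^{i-1}\lambda_b^{-k-1}e^{(i-1-k)S}\bigl(B_bu_{t+k}+w^b_{t+k}\bigr).
\end{equation}
The ratio $\Um/\mu$ is a constant of the plant, and so $1/\mu\le c\sigma$. By \eqref{eq:tau},
\begin{equation}\label{eq:Upsilon}
1+\tau(\delta^b_{t,i})\le c_L\sigma\Upsilon^b_t,\qquad\Upsilon^b_t\Let1+\sum_{k=0}^{L-1}\tau(w^b_{t+k}).
\end{equation}
The first-order change of $\Psi(z^b)$ over the window, apart from the noise, is
\[
I^b_t\Let L\,\omega(z^b_t)+\frac1\mu\sum_{i=0}^{L-1}\re\Bigl(\overline{\lambda_b^{i+1}a(z^b_t)}\,\beta_b\Bigr)u_{t+i}.
\]
By \eqref{eq:C1}, $\abs{I^b_t}\le c_0L$, where $c_0$ depends only on the plant.

\begin{lemma}\label{lem:window}
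There are a multiple $L\ge12$ of $N_c$ and a constant $c_1$, depending only on the plant and $N_c$, with the following property. If $J\ge c_1\sigma R$, $\Psi(z^b_t)\ge2J$ and $G_t=\dots=G_{t+L-1}=0$, then $I^b_t\le-L/2$.
\end{lemma}

\begin{proof}
Put $\eps=\sigma R/J$, $a_b=a(z^b_t)$ and $f_{b'}=f_J(z^{b'}_t)$. By \eqref{eq:empty} and \eqref{eq:lifted}, for every block $b'$ and $0\le i<L$,
\[
\lambda_{b'}^{-i}\hat z^{b'}_{t+i}=e^{iS}z^{b'}_t+\delta\qquad\text{with }1+\tau(\delta)\le c_L\sigma R .
\]
Lemma \ref{lem:expansion} and Proposition \ref{prop:Psi} now give
\begin{gather*}
\Psi(\hat z^b_{t+i})\ge(2-c_L\eps)J,\qquad a(\hat z^b_{t+i})=\lambda_b^ia_b+O_L(\eps),\\
f_J(\hat z^{b'}_{t+i})=\lambda_{b'}^if_{b'}+O_L(\eps).
\end{gather*}
The last estimate holds whatever the size of $z_t^{b'}$; this is the purpose of the cutoff in $f_J$. Inserting these estimates into \eqref{eq:reference} at each optimization time in the window, we obtain for $0\le i<L$
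\[
g^b_{t+i}=\re\bigl(\overline{\lambda_b^{i+1}a_b}\,\beta_b\bigr)+O_L(\eps),\qquad
\frac{\tilde u_{t+i}}\mu=\sum_{b'}\re\bigl(\lambda_{b'}^{i+1}h_{b'}f_{b'}\bigr)+O_L(\eps).
\]
For small $\eps$, \eqref{eq:C2} is imposed on block $b$ at all $L/N_c$ of these times. Adding the inequalities yields
\begin{equation}\label{eq:I}
I^b_t\le L\,\omega(z^b_t)+\frac L4+\re\Bigl(\bar a_b\sum_{b'}E_{b'}\Bigr)+O_L(\eps),
\end{equation}
where
\begin{align*}
E_{b'}&\Let\sum_{i=1}^L\bar\lambda_b^i\beta_b\re\bigl(\lambda_{b'}^ih_{b'}f_{b'}\bigr)\\
&=\tfrac12\beta_bh_{b'}f_{b'}\sum_{i=1}^L(\bar\lambda_b\lambda_{b'})^i+\tfrac12\beta_b\overline{h_{b'}f_{b'}}\sum_{i=1}^L(\bar\lambda_b\bar\lambda_{b'})^i .
\end{align*}
Each geometric sum is bounded independently of $L$ unless its ratio is $1$. The first ratio is $1$ exactly when $\lambda_{b'}=\lambda_b$. Since both eigenvalues lie in the closed upper half plane, the second is $1$ exactly when $\lambda_{b'}=\lambda_b\in\R$, and then $h_{b'}f_{b'}$ is real. By \eqref{eq:dual}, the difference $\sum_{b'}E_{b'}-Lf_b$ is therefore bounded independently of $L$.

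Since $\Psi(z_t^b)\ge J$, we have $f_b=f(z^b_t)$, and $\omega(z_t^b)+\re(\bar a_bf_b)=-1$ by \eqref{eq:af}. So \eqref{eq:I} becomes $I^b_t\le-3L/4+c+c_L\eps$, with $c$ independent of $L$. Choose $L\ge\max\{12,4(c+1)\}$. Then choose $c_1$ so large that $\eps\le1/c_1$ is small enough above and $c_L\eps\le1$.
\end{proof}

Fix this $L$ and put $K\Let(c_0+1)L$. For a block $b$, define
\[
\Psi_t\Let\Psi(z^b_t),\qquad\psi_t\Let(\Psi_t^2+J^2)^{1/2},\qquad\xi_k\Let\psi_{kL}+KG_{kL}.
\]

\begin{lemma}\label{lem:drift}
Suppose that $(\mathrm M_1)$ holds. There are $R$ and $J_*$, independent of $\Um$, $N$ and $x_0$, such that for $J\ge J_*\sigma^2$, every $b$, and $t=kL$,
\begin{gather}
\abs{\xi_{k+1}-\xi_k}\le c_L\sigma\Bigl(\Upsilon^b_t+\sum_{i=1}^L\ell_{t+i}\Bigr),\label{eq:increment}\\
\EE[\xi_{k+1}-\xi_k\mid\F_t]\le-1\quad\text{on }\{\xi_k>3J\}.\label{eq:negative}
\end{gather}
\end{lemma}

\begin{proof}
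Let $n_t$ be the number of $i\in\{0,\dots,L-1\}$ with $G_{t+i}>0$. Then
\[
G_{t+L}-G_t=\sum_{i=1}^L\ell_{t+i}-n_t .
\]
The function $s\mapsto(s^2+J^2)^{1/2}$ is $1$-Lipschitz, so \eqref{eq:exp1} and \eqref{eq:Upsilon} give \eqref{eq:increment}. Its second derivative is at most $1/J$, and its derivative at $\Psi_t$ is $\alpha_t\Let\Psi_t/\psi_t\le\min\{1,\Psi_t/J\}$. Hence \eqref{eq:exp1} and \eqref{eq:exp2}, applied to \eqref{eq:lifted} with $i=L$, give
\[
\psi_{t+L}-\psi_t\le\alpha_tI^b_t+\frac{\alpha_t}\mu\sum_{i=0}^{L-1}\re\Bigl(\overline{\lambda_b^{i+1}a(z^b_t)}\,w^b_{t+i,1}\Bigr)+\frac{c_2\sigma^2(\Upsilon^b_t)^2}J ,
\]
where $c_2$ depends only on the plant and $L$. The middle term has conditional mean zero. Condition $(\mathrm M_1)$ implies $\EE(\Upsilon_0^b)^2<\infty$. Using \eqref{eq:ell}, choose $R$ and then $J_*$ so that
\begin{equation}\label{eq:constants}
KL\,\EE\ell_1\le1,\qquad J_*=\max\Bigl\{c_1R,\ c_2\max_b\EE(\Upsilon^b_0)^2\Bigr\}.
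\end{equation}
For $J\ge J_*\sigma^2$ we obtain
\[
\EE[\xi_{k+1}-\xi_k\mid\F_t]\le\EE[\alpha_tI^b_t-Kn_t\mid\F_t]+2 .
\]
Suppose that $\xi_k>3J$. If $n_t\ge1$, then $\alpha_tI^b_t-Kn_t\le c_0L-K=-L$. If $n_t=0$, then $\psi_t=\xi_k>3J$, so $\Psi_t\ge2J$ and $\alpha_t\ge1/2$. Lemma \ref{lem:window} then gives $\alpha_tI^b_t\le-L/4$. In both cases $\alpha_tI^b_t-Kn_t\le-3$, which proves \eqref{eq:negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The feasible set is a bounded polyhedron and the cost is convex quadratic. The definition of $\mu$ gives $\|\tilde U_t\|_\infty\le\Um$, so $(\olg_t,\clg_t)=(\tilde U_t,0)$ is feasible. H\"older's inequality shows that the constraints of \eqref{eq:OP} imply \eqref{eq:C1} and \eqref{eq:C2} for every value of $\varphi$.

(ii) Condition \eqref{eq:M} implies $(\mathrm M_1)$, so Lemma \ref{lem:drift} applies. Fix $b$ and put $q=rd_b$. The right side of \eqref{eq:increment} is independent of $\F_t$ and is distributed as $\sigma Z$, where the law of $Z$ depends on neither $k$ nor $\Um$. By \eqref{eq:M}, $\EE Z^{q+1}<\infty$. Also $\xi_0$ has moments of all orders. Proposition \ref{prop:drift}, with $\G_k=\F_{kL}$ and $J'=3J$, gives $\sup_k\EE\xi_k^q<\infty$. For $0\le i<L$, Proposition \ref{prop:Psi}, \eqref{eq:exp1} and \eqref{eq:Upsilon} give
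\begin{equation}\label{eq:back}
\norm{x^b_{kL+i}}\le c\mu(1+\Psi_{kL+i})^{d_b}\le c_L\mu\bigl(\xi_k+\sigma\Upsilon^b_{kL}\bigr)^{d_b}.
\end{equation}
Thus $\sup_t\EE\|x^b_t\|^r<\infty$. For the Schur stable part, Minkowski's inequality gives
\begin{equation}\label{eq:stable}
\bigl(\EE\norm{x^\circ_t}^r\bigr)^{1/r}\le\norm{A_\circ^t}\bigl(\EE\norm{x^\circ_0}^r\bigr)^{1/r}+c\Bigl(\Um+\bigl(\EE\norm{w_0}^r\bigr)^{1/r}\Bigr).
\end{equation}

(iii) Suppose that, for some admissible input, the averages of $\EE\norm{x_t}^r$ are bounded along a sequence $T\to\infty$. We show that \eqref{eq:M} holds. All $\EE\norm{x_t}^r$ are finite, so $\EE\norm{w_0}^r<\infty$ by \eqref{eq:system}. Fix a block $b$, and write $d=d_b$ and $\lambda=\lambda_b$. Along the sequence, $\sum_{t<T}\EE\|x^b_t\|^r\le\Gamma T$ for some $\Gamma$. By Markov's inequality and the strong law of large numbers there is $K_0\ge1$ such that, along the sequence,
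\[
\sum_{s<T}\PP\bigl(\|x^b_s\|\le K_0\bigr)\ge\frac T2,
\]
and such that, for every $s$,
\[
\PP\Bigl(\sum_{i=1}^k\|w^b_{s+i}\|\le K_0k\text{ for all }k\ge1\Bigr)\ge\frac12 .
\]
Let $\Omega_s$ be the intersection of these two events. The two events and $w_s$ are mutually independent. On $\Omega_s$, since $\|e^{iS}\|\le ck^{d-1}$ for $0\le i\le k+1$, we have
\begin{equation}\label{eq:jump}
\bigl\|x^b_{s+1+k}-\lambda^ke^{kS}w^b_s\bigr\|\le c_3k^d\qquad\text{for all }k\ge1,
\end{equation}
where $c_3$ depends only on $K_0$, $\Um$ and the plant. For a small $\eps\in(0,1)$ put $\theta_s\Let\lfloor\eps\tau(w^b_s)\rfloor$. Call $s$ a \emph{jump} if $\Omega_s$ occurs and $\theta_s\ge1$.

\emph{Each jump causes a long excursion.} Let $s$ be a jump and $\theta=\theta_s$. Consider the polynomial
\[
\pi(\alpha)\Let e_d\transp e^{\alpha\theta S}w^b_s=\sum_{j=1}^d\frac{\theta^{d-j}w^b_{s,j}}{(d-j)!}\,\alpha^{d-j}.
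\]
For some $j$ we have $|w^b_{s,j}|\ge(\theta/\eps)^j$, so one coefficient has modulus at least $\theta^d/(\eps\,d!)$. The Vandermonde matrices of the nodes $\alpha,\alpha+1,\dots,\alpha+d-1$ have uniformly bounded inverses for $\alpha\in[0,1]$. Hence
\[
\max_{0\le i<d}\abs{\pi(\alpha+i)}\ge c_4\theta^d/\eps\qquad(0\le\alpha\le1),
\]
with $c_4>0$ depending only on $d$. Taking $\alpha=1/\theta,2/\theta,\dots,1$ produces $\theta$ distinct integers $k\in[1,d\theta]$ with $\|e^{kS}w^b_s\|\ge c_4\theta^d/\eps$. Choose $\eps$ so that $c_4/\eps-c_3d^d\ge1$ and $\eps K_0d\le1/2$. By \eqref{eq:jump} there is a set $\mathcal T_s\subset[s+2,s+1+d\theta_s]$ of $\theta_s$ integers such that
\[
\|x^b_t\|\ge\theta_s^d\qquad\text{for }t\in\mathcal T_s .
\]

\emph{Overlapping excursions cost only a factor two.} Let $s<s'$ be jumps with $\mathcal T_s\cap\mathcal T_{s'}\ne\emptyset$. Then $s'-s\le d\theta_s$. The definition of $\Omega_s$ gives $\tau(w^b_{s'})\le\max\{1,\|w^b_{s'}\|\}\le K_0d\theta_s$, and so $\theta_{s'}\le\theta_s/2$. Summing a geometric series, we find for every $t$
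\[
\sum_{\text{jumps }s:\ t\in\mathcal T_s}\theta_s^{rd}\le2\|x^b_t\|^r .
\]
Fix an integer $\theta_*$. Sum over $t<T$, and keep only the jumps with $\theta_s\le\theta_*$ and $s<T-1-d\theta_*$. Each of them contributes $\theta_s^{rd+1}$. Taking expectations and using independence gives
\[
\frac12\Bigl(\frac T2-1-d\theta_*\Bigr)\EE\bigl[\theta_0^{rd+1}\mathbf 1_{\{\theta_0\le\theta_*\}}\bigr]\le2\Gamma T .
\]
Let $T\to\infty$ along the sequence, and then let $\theta_*\to\infty$. We get $\EE\theta_0^{rd+1}\le8\Gamma$, and hence $\EE\,\tau(w^b_0)^{rd+1}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
\emph{Upper bounds.} With $J=J_*\sigma^2$, Proposition \ref{prop:drift}(i) gives $\limsup_k\EE\xi_k^{rd_b}\le c\sigma^{2rd_b}$, with $c$ independent of $\Um$. For $\Um\le1$, \eqref{eq:back} then gives
\[
\limsup_{t\to\infty}\EE\|x^b_t\|^r\le c\,\Um^{\,r-2rd_b}.
\]
Together with \eqref{eq:stable} this proves the upper bound in (i).

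In the Gaussian case $Z$, $\xi_0$ and $\Upsilon^b_t$ have exponential moments. Proposition \ref{prop:drift}(ii) and \eqref{eq:back} give $\sup_t\EE\exp(\eps\|x^b_t\|^{1/d_b})<\infty$ for some $\eps>0$. The part $x^\circ_t$ is the sum of a uniformly bounded vector and a Gaussian vector with uniformly bounded mean and covariance. Markov's inequality and a union bound give the upper bound in (ii).

\emph{Lower bounds.} Take an admissible input and a block $b$ with $d_b=D$. For $1\le k\le t$ the last coordinate of $x^b_t$ satisfies
\begin{equation}\label{eq:last}
\bigl|x^b_{t,D}-X-\Xi_k\bigr|\le c\,\Um k^D,\qquad\Xi_k\Let\sum_{i=0}^{k-1}\lambda_b^i\sum_{j=1}^D\frac{i^{D-j}}{(D-j)!}\,w^b_{t-1-i,j},
\end{equation}
where $X$ is a function of $x_{t-k}$ and is thus independent of $\Xi_k$.

For (i), choose $b$ as in the statement. Since $\Xi_k$ is centered, Jensen's inequality gives $\EE\abs X\le\EE\abs{X+\Xi_k}$, and so $\EE\abs{\Xi_k}\le2\EE\abs{X+\Xi_k}$. The terms of $\Xi_k$ with $j\ge2$ contribute $O(k^{D-1})$ in $L^1$. To the terms with $j=1$ we apply the Marcinkiewicz--Zygmund inequality: independent centered variables $X_i$ satisfy
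\[
\EE\Bigl|\sum_iX_i\Bigr|\ge c\,\EE\Bigl(\sum_i\abs{X_i}^2\Bigr)^{1/2}\ge c\Bigl(\sum_i(\EE\abs{X_i})^2\Bigr)^{1/2}.
\]
Thus $\EE\abs{\Xi_k}\ge ck^{D-1/2}$ for large $k$, and \eqref{eq:last} gives
\[
\EE\norm{x_t}\ge k^{D-1/2}\bigl(c-c'\Um\sqrt k\bigr)\qquad(t\ge k).
\]
Take $k=\lfloor\eps\Um^{-2}\rfloor$ with $\eps$ small and fixed. For small $\Um$ we get $\EE\norm{x_t}\ge c\,\Um^{1-2D}$ for all $t\ge k$. Jensen's inequality completes the proof of (i).

For (ii), $\Sigma_w>0$ implies $\EE\abs{\Xi_k}^2\ge ck^{2D-1}$ for all $k\ge1$. So $\re\Xi_k$ or $\im\Xi_k$ is a centered Gaussian variable with variance at least $ck^{2D-1}$. Take $k=\lceil s^{1/D}\rceil$. Conditioning on $X$, and using symmetry and \eqref{eq:last}, we obtain for $t\ge k$
\[
\PP(\norm{x_t}>s)\ge\PP\bigl(\abs{X+\Xi_k}>ck^D\bigr)\ge\PP\bigl(\mathcal N(0,1)>c'\sqrt k\bigr).
\]
The right side is at least $c^{-1}\exp(-cs^{1/D})$ for large $c$.
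\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Gaussian}]
Sufficiency follows from Proposition \ref{prop:estimator} and Theorem \ref{thm:main}(ii). For necessity we consider three cases.

If $(A,B)$ is not stabilizable, there is a row $\alpha\ne0$ with $\alpha A=\lambda\alpha$, $\abs\lambda\ge1$ and $\alpha B=0$. Then $\EE\abs{\alpha x_t}^2\ge t\,\alpha\Sigma_w\alpha^*\to\infty$.

If $\rho(A)>1$, a case treated by \citet{CRHL12}, take $\alpha\ne0$ with $\alpha A=\lambda\alpha$ and $\abs\lambda>1$. Let $c$ bound $\abs{\alpha Bu_t}$. With positive probability $\abs{\alpha x_1}\ge1+c/(\abs\lambda-1)$. On this event $\abs{\EE[\alpha x_t\mid\F_1]}\ge\abs\lambda^{t-1}$, so the second moment is unbounded.

If $(A,C)$ is not detectable, there is a column $\alpha\ne0$ with $A\alpha=\lambda\alpha$, $\abs\lambda\ge1$ and $C\alpha=0$. For small $\eps>0$ we may realize the noise as $w_t=w_t'+w_t''$, with independent Gaussian sequences and $w''_t\sim\mathcal N(0,\eps\re(\alpha\alpha^*))$. The sequence $(w''_t)$ lies in the unobservable subspace, so it affects neither outputs nor inputs. Its contribution to $x_t$ is therefore centered and independent of the rest, and $\EE\norm{x_t}^2\ge\eps\sum_{k<t}\|A^k\alpha\|^2\to\infty$.
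\end{proof}

\section{Examples}\label{sec:examples}

Consider the sampled double integrator, with velocity $x_1$ and measured position $x_2$:
\[
A=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad B=\begin{bmatrix}1\\1/2\end{bmatrix},\qquad C=\begin{bmatrix}0&1\end{bmatrix}.
\]
Here $P=\bigl[\begin{smallmatrix}6&12\\12&36\end{smallmatrix}\bigr]$, $h_b=1$ and $\mu=2\Um/\sqrt6$. The functions $\Psi$ and $f$ are given by
\[
\Psi^4=6z_1^2\Psi^2+24z_1z_2\Psi+36z_2^2,\qquad f(z)=-3z_1/\Psi-6z_2/\Psi^2 .
\]
Mean-square boundedness is achievable if and only if
\[
\EE\abs{w_{0,1}}^5<\infty\qquad\text{and}\qquad\EE\abs{w_{0,2}}^{5/2}<\infty .
\]
It is then achieved with $N=N_c=1$ and any $\Um>0$, even if the measurement noise is Cauchy. The exponents have a simple meaning. A velocity jump $s$ displaces the position by order $s^2$ for a time of order $s$. A position jump $s$ takes a time of order $\sqrt s$ to undo. If the velocity noise is nonzero, the optimal long-run mean square is of order $\Um^{-6}$ as $\Um\to0$.

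Now append a third state with eigenvalue $-1$, and take $B=(1,1/2,1)\transp$ and $C=(0,1,1)$. The only additional condition is $\EE\abs{w_{0,3}}^3<\infty$, although the new mode shares its actuator and its sensor with the double integrator.

\section{Conclusions}\label{sec:conclusions}

For stabilizable and detectable systems with $\rho(A)\le1$ and centered i.i.d.\ process noise, condition \eqref{eq:M} decides whether a bounded input can keep the $r$-th moment of the state bounded. The answer does not depend on the input bound, the horizons or the measurement noise. Whenever it is positive, a receding horizon controller based on a feasible quadratic program suffices. The exponents in Theorem \ref{thm:orders} are optimal; we have not determined the optimal constants.

\begin{thebibliography}{99}

\bibitem[Anderson and Moore(1979)]{AM79}
Anderson, B.~D.~O., Moore, J.~B., 1979. Optimal Filtering. Prentice-Hall.

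\bibitem[Chatterjee et~al.(2012)]{CRHL12}
Chatterjee, D., Ramponi, F., Hokayem, P., Lygeros, J., 2012. On mean square boundedness of stochastic linear systems with bounded controls. Systems \& Control Letters 61, 375--380.

\bibitem[Chitour et~al.(2015)]{CHL15}
Chitour, Y., Harmouche, M., Laghrouche, S., 2015. $L_p$-stabilization of integrator chains subject to input saturation using Lyapunov-based homogeneous design. SIAM Journal on Control and Optimization 53. arXiv:1411.6262.

\bibitem[Hokayem et~al.(2010)]{HCCRL10}
Hokayem, P., Cinquemani, E., Chatterjee, D., Ramponi, F., Lygeros, J., 2010. Stochastic receding horizon control with output feedback and bounded control inputs. arXiv:1001.3015. Journal version: Automatica 48 (2012), 77--88.

\bibitem[Kiefer and Wolfowitz(1956)]{KW56}
Kiefer, J., Wolfowitz, J., 1956. On the characteristics of the general queueing process, with applications to random walk. Annals of Mathematical Statistics 27, 147--161.

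\bibitem[Korobov(1979)]{Kor79}
Korobov, V.~I., 1979. A general approach to the solution of the bounded control synthesis problem in a controllability problem. Matematicheskii Sbornik 109(151), 582--606.

\bibitem[Mishra et~al.(2017)]{MCQ17}
Mishra, P.~K., Chatterjee, D., Quevedo, D.~E., 2017. Output feedback stable stochastic predictive control with hard control constraints. IEEE Control Systems Letters 1. Corrected version: arXiv:1802.09209.

\bibitem[Pemantle and Rosenthal(1999)]{PR99}
Pemantle, R., Rosenthal, J.~S., 1999. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. Stochastic Processes and their Applications 82, 143--155.

\bibitem[Ramponi et~al.(2010)]{RCMHL10}
Ramponi, F., Chatterjee, D., Milias-Argeitis, A., Hokayem, P., Lygeros, J., 2010. Attaining mean square boundedness of a marginally stable stochastic linear system with a bounded control input. IEEE Transactions on Automatic Control 55, 2414--2418. arXiv:0907.1436.

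\bibitem[Stoorvogel et~al.(2004)]{SWS04}
Stoorvogel, A.~A., Weiland, S., Saberi, A., 2004. On stabilization of linear systems with stochastic disturbances and input saturation. In: Proceedings of the 43rd IEEE Conference on Decision and Control.

\bibitem[Stoorvogel et~al.(2007)]{SSW07}
Stoorvogel, A.~A., Saberi, A., Weiland, S., 2007. On external semi-global stochastic stabilization of linear systems with input saturation. In: Proceedings of the American Control Conference.

\bibitem[Yang et~al.(1997)]{YSS97}
Yang, Y., Sontag, E.~D., Sussmann, H.~J., 1997. Global stabilization of linear discrete-time systems with bounded feedback. Systems \& Control Letters 30, 273--281.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:estimator}}\label{app:estimator}

Let $\mathcal O$ be the unobservable subspace. By detectability, $A$ is Schur stable on $\mathcal O$, so $\Pi\mathcal O=0$. The pair induced by $(A,C)$ on $\R^n/\mathcal O$ is observable. Pole placement gives a matrix $K_o$ such that $F\Let A-K_oC$ induces a nilpotent map on $\R^n/\mathcal O$. Hence $\Pi F^k=0$ for $k\ge n$. The observer
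\[
\hat x_0=0,\qquad\hat x_{t+1}=A\hat x_t+Bu_t+K_o(y_t-C\hat x_t)
\]
has the error $F^tx_0+\sum_{s<t}F^{t-1-s}(w_s-K_ov_s)$. This gives \eqref{eq:error} with $\gamma_k=0$ for $k>n$.

The error $\tilde x_t$ of the Kalman filter, with gains $K_t$, satisfies $\norm{\tilde x_0}\le c\nu_0$ and
\[
\tilde x_{t+1}=(I-K_tC)(A\tilde x_t+w_t)-K_tv_{t+1}.
\]
If $(A,C)$ is detectable and $\Sigma_w,\Sigma_v>0$, the deterministic gains $K_t$ converge to a limit $K_\infty$ for which $(I-K_\infty C)A$ is Schur stable \citep[Chapter 4]{AM79}. In a suitable norm, the matrices $(I-K_tC)A$ are then uniform strict contractions for large $t$. This gives \eqref{eq:error} with geometrically decaying $\gamma_k$. (The constant $J_*$ depends on the estimator through $(\gamma_k)$. Its independence of $x_0$ is understood for a fixed estimator.)\qed

\section{Proof of Proposition \ref{prop:Psi}}\label{app:Psi}

Let $\chi(s)=e^{-sS}e_1$, with entries $(-s)^{j-1}/(j-1)!$, and let $W_0=\int_0^1\chi\chi\transp ds$. The entries of $\chi$ are linearly independent, so $W,W_0>0$. Direct integration gives $(i+j)W_{ij}=(W_0)_{ij}$, that is, $HW+WH=W_0$. Integration by parts gives
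\[
SW+WS\transp=-\int_0^1(1-s)(\chi\chi\transp)'\,ds=e_1e_1\transp-W_0 .
\]
Multiplying by $P$ on both sides, we obtain
\begin{equation}\label{eq:Lyap}
M=PW_0P>0,\qquad PS+S\transp P=Pe_1e_1\transp P-M .
\end{equation}
For $z\ne0$ put $\zeta_\theta=\Delta_\theta^{-1}z$. The function $\theta\mapsto\zeta_\theta^*P\zeta_\theta$ has derivative $-\theta^{-1}\zeta_\theta^*M\zeta_\theta<0$, and it decreases from $\infty$ to $0$. So $\Psi(z)$ is unique, and it is smooth by the implicit function theorem. Uniqueness gives the scaling identities. The ellipsoid $\{\zeta^*P\zeta=1\}$ is compact and avoids $0$, and $\tau(z)=\Psi(z)\tau(\zeta)$. This gives the stated bounds.

Implicit differentiation yields, with $\theta=\Psi(z)$,
\[
d\Psi_z(z')=\frac{2\theta\re(\zeta^*P\Delta_\theta^{-1}z')}{\zeta^*M\zeta}.
\]
For $z'=\delta e_1$ this equals $\re\bigl(\overline{a(z)}\delta\bigr)$. For $z'=Sz$ we have $\theta\Delta_\theta^{-1}Sz=S\zeta$, and \eqref{eq:Lyap} gives
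\[
d\Psi_z(Sz)=\frac{\abs{e_1\transp P\zeta}^2}{\zeta^*M\zeta}-1=\omega(z).
\]
This completes the proof.\qed

\section{Proof of Proposition \ref{prop:drift}}\label{app:drift}

We compare $\xi'_k\Let(\xi_k-J'-1)_+$ with a reflected random walk. Let $X=2\sigma\epsilon Z-1$, where $\epsilon$ is an independent uniform random sign. For a convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$, put $(\mathcal P\Phi)(x)=\EE\,\Phi((x+X)_+)$. This function is again convex and nondecreasing, and all its iterates are finite for the $\Phi$ used below. We claim that
\begin{equation}\label{eq:comparison}
\EE[\Phi(\xi'_{k+1})\mid\G_k]\le(\mathcal P\Phi)(\xi'_k).
\end{equation}

Work conditionally on $\G_k$. Set $\delta=\xi_{k+1}-\xi_k$ and
\[
\phi(s)=\Phi\bigl((\xi'_k-1+s)_+\bigr),\qquad\tilde\phi(s)=\tfrac12\bigl(\phi(2s)+\phi(-2s)\bigr).
\]
The function $\tilde\phi$ is even and convex, so $\EE\tilde\phi(\delta)\le\EE\tilde\phi(\sigma Z)=(\mathcal P\Phi)(\xi'_k)$. If $\xi_k>J'$, then $\EE\delta\le-1$. With $\delta'$ an independent copy of $\delta$, convexity gives
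\[
\EE\Phi(\xi'_{k+1})\le\EE\phi(\delta-\EE\delta)\le\EE\phi(\delta-\delta')\le\EE\tilde\phi(\delta).
\]
If $\xi_k\le J'$, then $\xi'_k=0$ and $\phi$ is constant on $(-\infty,0]$. Hence
\[
\Phi(\xi'_{k+1})\le\phi(\abs\delta)\le\tfrac12\bigl(\phi(2\abs\delta)+\phi(0)\bigr)=\tilde\phi(\delta).
\]
This proves \eqref{eq:comparison}.

Let $X_1,X_2,\dots$ be independent copies of $X$, independent of $\xi_0$, with partial sums $s_k$ and $s_0=0$. Put $s^*=\sup_{k\ge0}s_k$, $\Lambda_0=0$ and $\Lambda_{k+1}=(\Lambda_k+X_{k+1})_+$. Then $\Lambda_k$ has the law of $\max_{j\le k}s_j$. The same recursion started at $\xi'_0$ equals $\max\{\xi'_0+s_k,\Lambda_k\}$. Iterating \eqref{eq:comparison} therefore gives
\begin{equation}\label{eq:walk}
\EE\Phi(\xi'_k)\le\EE\Phi\bigl((\xi'_0+s_k)_+\bigr)+\EE\Phi(s^*).
\end{equation}

(i) For $x\ge0$, Taylor's formula, $\EE X=-1$, Young's inequality and $\sigma\ge1$ give
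\begin{align*}
\EE(x+X)_+^{q+1}&\le x^{q+1}-(q+1)x^q+c\bigl(x^{q-1}\sigma^2+\sigma^{q+1}\bigr)\\
&\le x^{q+1}-x^q+c'\sigma^{2q}.
\end{align*}
Put $x=\Lambda_k$, take expectations and sum over $k<T$. This gives $\frac1T\sum_{k<T}\EE\Lambda_k^q\le c'\sigma^{2q}$. Since $\EE\Lambda_k^q$ increases to $\EE(s^*)^q$, we get $\EE(s^*)^q\le c'\sigma^{2q}$. Now take $\Phi(x)=x^q$ in \eqref{eq:walk}. The first term on the right is at most $\EE(\xi'_0+s^*)^q<\infty$. It tends to $0$ by dominated convergence, because $s_k\to-\infty$ almost surely. As $\xi_k\le\xi'_k+J'+1$, both assertions follow.

(ii) Since $\EE X=-1$, we have $\EE e^{2\eps X}\le1$ for small $\eps>0$. The maximal inequality for nonnegative supermartingales gives $\PP(s^*>s)\le e^{-2\eps s}$. Take $\Phi(x)=e^{\eps x}$ in \eqref{eq:walk}, with $\eps$ so small that $\EE e^{\eps\xi_0}<\infty$. The right side is then at most $(\EE e^{\eps\xi_0}+1)\EE e^{\eps s^*}<\infty$.\qed

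\end{document}
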